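\documentclass[twoside,11pt,reqno]{amsart}

\usepackage{a4wide}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}

\begin{document}

\title[A Stably Finite Algebra of Polynomials]{A Stably Finite Algebra of
Polynomials with an Infinite C*-completion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $B$ be a unital C*-algebra. We show that the $B$-valued polynomials with
scalar constant term form a dense, stably finite *-subalgebra of $C([1,2],B)$.
Choosing $B$ to contain a non-unitary isometry gives a short, elementary proof
of the theorem of Laustsen and White that a stably finite pre-C*-algebra can
have an infinite completion.
\end{abstract}

\maketitle

\section{Introduction}
\noindent
A unital algebra $A$ is called \textit{finite} if $xy=1$ implies $yx=1$ for all
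$x,y\in A$, and \textit{infinite} if this implication fails. When all of the
matrix algebras $M_n(A)$ $(n\in\N)$ are finite, $A$ is called \textit{stably
finite}.

Choi showed that a Banach algebra inherits finiteness, suitably defined in the
absence of a unit, from any dense left ideal \cite[Section~2]{C}, and asked
whether a dense subalgebra would suffice \cite[Section~6, Question~2]{C}. As
reported in \cite{LW}, he also posed the question for dense *-subalgebras of
C*-algebras. Laustsen and White settled both versions with the following
theorem \cite[Theorem~1.1]{LW}, of which we give a simpler proof.

\begin{theorem}[Laustsen--White]\label{main}
There are a unital C*-algebra $A$ and a dense, unital *-subalgebra $A_0$ of $A$
such that $A$ is infinite and $A_0$ is stably finite.
\end{theorem}

The proof in \cite{LW}, which is the only earlier one that we know of, embeds a
free *-algebra densely in a C*-completion of the semigroup algebra of a free
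product of two monoids. To obtain that completion it uses representation
theorems of Barnes \cite{B} and of Barnes and Duncan \cite{BD}, together with
Avitzour's free products of states \cite{A}. Injectivity of the embedding
requires an induction on word length, and stable finiteness comes from the
trace on the von Neumann algebra of a free group.

The proof below needs only two classical facts: the algebra $M_n(\C)$ is
finite, and the polynomials are dense in $C[1,2]$. Its ingredients are
individually familiar. Restricting the constant term of a polynomial to a
subring is a well-known source of examples in commutative algebra (see,
\emph{e.g.}, \cite{AAZ}). The idempotent argument in Lemma~\ref{finite} is the
standard one by which finiteness passes from a ring to its ring of polynomials
or power series. Lemma~\ref{dense} is a form of the textbook observation that
evaluation at a point outside a compact interval is discontinuous for the
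uniform norm on that interval. Our contribution is to combine them.

\section{Preliminaries}
\noindent
Fix a non-zero unital C*-algebra $B$, and let $A=C([1,2],B)$ be the unital
C*-algebra of continuous functions from $[1,2]$ to $B$, with pointwise
operations and the supremum norm.

By a \textit{polynomial} we mean an element of $A$ of the form
$$p(t)=b_0+tb_1+\cdots+t^db_d \qquad (t\in[1,2]),$$
where $b_0,\ldots,b_d\in B$. The function $p$ determines its coefficients.
Indeed, if $p=0$, then for each linear functional $\lambda$ on $B$ the scalar
polynomial $\sum_k\lambda(b_k)t^k$ has infinitely many roots, so that
$\lambda(b_k)=0$ for all $k$ and $\lambda$, and hence each $b_k$ is zero. We may
therefore identify the algebra of polynomials in $A$ with the formal polynomial
algebra $B[t]$. Since $t$ is real, the involution acts coefficientwise.

The Weierstrass approximation theorem implies that $B[t]$ is dense in $A$. To
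see this, note that each $f\in A$ is uniformly continuous, and so is a uniform
limit of piecewise linear interpolants. Such an interpolant is a finite sum
$\sum_j h_j(t)f(t_j)$ with $t_j\in[1,2]$ and $h_j\in C[1,2]$, and each $h_j$ is
a uniform limit of scalar polynomials.

\section{Proof of Theorem \ref{main}}
\noindent
Define
$$A_0=\C1+tB[t],$$
the set of polynomials whose constant coefficient is a scalar multiple of the
identity. This is a unital *-subalgebra of $A$, because taking the constant
coefficient is a unital *-homomorphism from $B[t]$ to $B$. The idea is that
finiteness of $M_n(A_0)$ is decided at $t=0$, where all entries are scalars,
whereas the norm sees only the interval $[1,2]$.

\begin{lemma}\label{finite}
For each $n\in\N$, the algebra $M_n(A_0)$ is finite.
\end{lemma}

\begin{proof}
Under the identification $M_n(B[t])=M_n(B)[t]$, the elements of $M_n(A_0)$ are
the polynomials whose constant coefficient lies in $M_n(\C1)\cong M_n(\C)$.

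Suppose that $x,y\in M_n(A_0)$ satisfy $xy=1$. Their constant coefficients
$x_0$ and $y_0$ are scalar matrices with $x_0y_0=1$, and so $y_0x_0=1$. Hence
the polynomial $e=1-yx$ has constant coefficient zero; that is, it is divisible
by $t$. Moreover
$$e^2=1-2yx+y(xy)x=1-yx=e.$$
Thus $e=e^k$ is divisible by $t^k$ for every $k\in\N$. This forces $e=0$, so
that $yx=1$.
\end{proof}

\begin{lemma}\label{dense}
The *-subalgebra $A_0$ is dense in $A$.
\end{lemma}

\begin{proof}
Let $f\in A$ and $\varepsilon>0$. The function $t\mapsto t^{-1}f(t)$ belongs to
$A$, so there is $p\in B[t]$ such that
$\Vert t^{-1}f(t)-p(t)\Vert\leq\varepsilon$ for all $t\in[1,2]$. Then
$tp\in A_0$ and $\Vert f-tp\Vert\leq2\varepsilon$.
\end{proof}

It remains only to choose $B$.

\begin{proof}[Proof of Theorem \ref{main}]
Let $s$ be the unilateral shift on $\ell^2(\N)$, and let $B$ be the C*-algebra
that it generates. Since $s^*s=1\neq ss^*$, the constant function with value
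$s$ is a non-unitary isometry in $A=C([1,2],B)$, and so $A$ is infinite. The
unital *-subalgebra $A_0$ is stably finite by Lemma~\ref{finite}, and dense by
Lemma~\ref{dense}.
\end{proof}

With this choice of $B$ the C*-algebra $A$ is separable, like the example in
\cite{LW}. As the two lemmas place no restriction on $B$, the conclusion of
Theorem~\ref{main} in fact holds for $A=C([1,2],B)$ whenever $B$ is a unital,
infinite C*-algebra.

\end{document}
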